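# The maximum crossing genus of a rotation system is $\Theta(n^{3/2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul, Salazar and Weinberger proved that for every orientable surface there is a rotation system that does not arise from a simple drawing in that surface. Their bounds on the size of the smallest such system in genus $g$ are $\Omega(\sqrt g)$ and a multiply exponential function of $g$. We prove that the answer is $\Theta(g^{2/3})$. Equivalently, every rotation system on $n$ vertices has a simple drawing in genus $O(n^{3/2})$, and this is best possible. The lower bound on the genus comes from an explicit rotation system. It holds even if the surface may be non-orientable and non-adjacent edges may cross arbitrarily often.

## 1. Introduction

Graphs are simple unless stated otherwise, and surfaces are closed and connected. In a *drawing*, edges are simple arcs with no vertex in their interior. Two edges have finitely many common points, each a common endpoint or a proper crossing, and no three edges cross at one point. As usual, we take the arcs to be piecewise smooth. A drawing is *star-simple* if adjacent edges do not cross. It is *simple* if, in addition, any two edges cross at most once.

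A *rotation system* $\Pi$ of a graph specifies a cyclic order of the edges at each vertex. It is *complete* if the graph is complete. A drawing in an oriented surface *realizes* $\Pi$ if these are the clockwise orders in the drawing. Archdeacon [2] defined the *crossing genus* $\operatorname{crg}(\Pi)$ as the least genus of an orientable surface in which a simple drawing realizes $\Pi$. Put
$$M(n)=\max\{\operatorname{crg}(\Pi):\Pi\text{ is a rotation system of }K_n\},\qquad f(g)=\min\{n:M(n)>g\}.$$
Every rotation system on at most $n$ vertices extends to one of $K_n$. So $M$ is nondecreasing, and allowing non-complete systems changes neither function.

### Previous results

The main theorem of Paul, Salazar and Weinberger [5] says that $f(g)$ is finite. Their proof applies Ramsey's theorem repeatedly and gives a multiply exponential upper bound. They also observe that crossing-free drawings give $M(n)<n^2/4$, and hence $f(g)=\Omega(\sqrt g)$. They ask whether $f(g)=O(2^g)$ and whether $f(g)=\Omega(g)$. I am not aware of any later improvement of either bound.

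### New results

We determine the order of magnitude of both functions.

**Theorem 1.** *For all sufficiently large $n$,*
$$\frac{n^{3/2}}{1100}\le M(n)\le 2000\,n^{3/2}.$$
*Consequently $f(g)=\Theta(g^{2/3})$.*

Thus the first question of [5] has a positive answer and the second a negative answer. The constants have not been optimized.

The lower bound holds in a stronger form. A drawing in a possibly non-orientable surface *weakly realizes* $\Pi$ if the cyclic order at each vertex is the prescribed one or its reverse.

**Theorem 2.** *Let $q$ be an odd prime and $n=3q^2$. There is an explicit rotation system $\Pi_q$ of $K_n$ such that, whenever a star-simple drawing in a surface $\Sigma$ weakly realizes $\Pi_q$,*
$$-\chi(\Sigma)\ge \frac{q(n-1)}{312}-n.$$

The proof rests on an extremal theorem for drawings. A *$b$-fan* is a set of $b$ edges that are consecutive in the rotation at one vertex. Two fans *cross completely* if every edge of the first crosses every edge of the second.

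**Theorem 3.** *Let $G$ have $n$ vertices, $m$ edges and minimum degree at least $b$, where $b\ge2$. If $G$ has a star-simple drawing in a surface $\Sigma$ in which no two $b$-fans cross completely, then*
$$m\le 78\,b\,\bigl(n-\chi(\Sigma)\bigr).$$

This is related to the linear bounds for topological graphs in the plane without large grids [1, 4]. Our application needs the edges of both fans to be consecutive, and the bound to be linear in both $b$ and the genus.

Section 2 proves Theorem 3, and Section 3 deduces the lower bounds. Section 4, which is independent of them, proves the upper bound.

## 2. Completely crossing fans

We prove Theorem 3. Treating edges as arcs between the cusps of a hyperbolic surface is inspired by Przytycki's work on arc systems [6].

If $\Sigma$ is non-orientable, lift the drawing to the orientation double cover. This doubles $m$, $n$ and $\chi(\Sigma)$. It also preserves the hypotheses, since completely crossing fans project to completely crossing fans. So assume that $\Sigma$ is oriented.

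### 2.1. The universal cover

Delete the vertices from $\Sigma$. Since $n\ge3$, the resulting punctured surface has negative Euler characteristic. We use the standard fact that it has a complete finite-area hyperbolic metric and a geodesic ideal triangulation with $2(n-\chi(\Sigma))$ triangles (cf. [6, Remark 1.1]). The triangulation need not be related to the edges of the drawing. Put
$$K=6\bigl(n-\chi(\Sigma)\bigr).$$
The triangulation has $K$ corners and $K/2$ sides.

Lift the triangulation and the drawing to the hyperbolic disk, and let $\Gamma$ be the deck group. The ideal vertices of the lifted triangulation are the *cusp points*. Every lifted edge of $G$ is an arc joining two cusp points.

Let $p$ be a cusp point over a vertex $v$, and let $N(p)$ be the set of other endpoints of the lifted edges at $p$. These lifted edges are pairwise disjoint, by star-simplicity. Their other endpoints are distinct, because $G$ is simple and no nontrivial element of $\Gamma$ fixes two cusp points. Hence their order at $p$ is the order of $N(p)$ along the boundary circle with $p$ removed. In particular, any $b$ consecutive points of $N(p)$ correspond to a $b$-fan at $v$.

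The set $N(p)$ is invariant under the parabolic stabilizer of $p$, and has $\deg(v)$ points per period. It accumulates only at $p$.

A *gate* is a side of the lifted triangulation together with a direction in which to cross it. The group $\Gamma$ acts freely on gates, with $K$ orbits. Picture a gate $a$ as a horizontal chord that is crossed upwards. Its endpoints divide the circle into an arc *in front of* $a$ and an arc *behind* $a$. Order each arc from left to right.

We take the arc behind $a$ to be open. Let $I(a)$ be the arc in front, including its left endpoint but not its right endpoint. The other two sides of the triangle in front of $a$, directed out of that triangle, are gates $a_L$ and $a_R$. They satisfy
$$I(a)=I(a_L)\sqcup I(a_R),$$
with $I(a_L)$ on the left.

**Lemma 4.** *Let $p'<p$ be cusp points behind a gate $a$. Let $J,J'\subseteq I(a)$ be disjoint arcs, with $J$ to the left of $J'$. Then $|N(p)\cap J|<b$ or $|N(p')\cap J'|<b$.*

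*Proof.* A lifted edge from $p$ to $J$ and a lifted edge from $p'$ to $J'$ have alternating endpoints, so they intersect. Distinct lifts of one edge are disjoint. Hence these two arcs project to distinct edges that cross. If both sets had at least $b$ points, we would obtain two completely crossing $b$-fans. ∎

### 2.2. A weighted forest

A *state* is a pair $(p,a)$, where $p$ is a cusp point behind the gate $a$. Its *weight* is $|N(p)\cap I(a)|$, which is finite. Its *children* are $(p,a_L)$ and $(p,a_R)$, and their weights add up to its weight.

A state $(p,a)$ is a *root* if $p$ is the third vertex of the triangle behind $a$. The dual graph of the lifted triangulation is a tree, so the states form a forest of infinite binary trees with these roots.

**From now on, all counts of states and all sums over states are taken modulo $\Gamma$.** Equivalently, we use one gate from each of the $K$ orbits.

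There are $K$ roots, one for each corner. For fixed $p$, the arcs $I(a)$ of the roots $(p,a)$ partition the circle with $p$ removed. Therefore the total weight of the roots is $\sum_v\deg(v)=2m$.

Call a state *heavy* if its weight is at least $b$, and *light* otherwise. The lifted triangulation is locally finite, so along any infinite descending path the arcs $I(a)$ shrink to a point. The weight thus eventually becomes at most $1<b$. By König's lemma, each tree has finitely many heavy states.

A heavy state is a *leaf*, a *bend* or a *fork* according as it has zero, one or two heavy children. A bend *turns left* or *turns right* according to its heavy child. The weight of its light child is its *loss*. Splitting the weights down the forest gives
$$2m=\sum_{\text{light roots}}\text{weight}+\sum_{\text{leaves}}\text{weight}+\sum_{\text{bends}}\text{loss}.\tag{1}$$

Order the heavy states at each gate from left to right by their cusp points. Applied to $I(a_L)$ and $I(a_R)$, Lemma 4 gives the following rule.

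> $(*)$ At any gate, a state with a heavy right child cannot be to the left of a different state with a heavy left child.

In particular, each gate has at most one fork. The number of leaves equals the number of heavy roots plus the number of forks. Hence
$$\#\text{forks}\le K,\qquad \#\text{leaves}+\#\text{light roots}\le 2K.\tag{2}$$
A leaf has weight less than $2b$. So the first two sums in (1) total at most $4Kb$.

### 2.3. Bounding the losses

The *predecessor* of a heavy state is the heavy state immediately to its left at the same gate, if there is one. Let $(p,a)$ be a bend with heavy child $(p,c)$. Call it *regular* if it has a predecessor $(p',a)$ and the state $(p',c)$ is heavy.

For a regular bend, $(p',c)$ is the predecessor of $(p,c)$. Indeed, a heavy state $(p'',c)$ with $p'<p''<p$ would have the heavy parent $(p'',a)$, lying between $(p',a)$ and $(p,a)$.

An irregular bend is of one of three kinds.

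- It has no predecessor. This happens at most once per gate.
- Its predecessor is a leaf. This happens at most once per leaf.
- Its predecessor is a bend turning the other way. By $(*)$, all left-turning bends at a gate precede all right-turning ones, so this happens at most once per gate.

By (2), there are at most $4K$ irregular bends.

Partition the regular bends into *runs*, that is, maximal descending paths consisting of regular bends. The heavy child of the last state of a run is an irregular bend, a fork or a leaf, and it determines the run. Hence there are at most $4K+K+2K=7K$ runs.

Consider a run $(p,a_0),\dots,(p,a_{k-1})$, and let $(p,a_k)$ be the heavy child of its last state. Let $(p',a_0)$ be the predecessor of $(p,a_0)$. By induction, $(p',a_j)$ is the predecessor of $(p,a_j)$ for every $j\le k$. In particular,
$$|N(p')\cap I(a_k)|\ge b.$$
Let $J$ be the part of $I(a_0)$ to the left of $I(a_k)$. Lemma 4 gives $|N(p)\cap J|<b$. This number is exactly the total loss of the right-turning bends in the run.

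Each irregular bend also loses less than $b$. So the right-turning bends lose at most $(7K+4K)b=11Kb$ in total. The mirror argument, using successors instead of predecessors, gives the same bound for left-turning bends. Now (1) yields
$$2m\le 4Kb+22Kb=26Kb.$$
Thus $m\le13Kb=78b(n-\chi(\Sigma))$, proving Theorem 3. ∎

## 3. Rotation systems that need large genus

Call a rotation system of $K_n$ *$b$-intersecting* if, for any two $b$-fans, some edge of the first has a common endpoint with some edge of the second. The two edges may be equal. In a star-simple drawing, such fans cannot cross completely. Reversing a rotation does not change its fans.

Therefore, if $2\le b\le n-1$ and a star-simple drawing in $\Sigma$ weakly realizes a $b$-intersecting system, Theorem 3 gives
$$n-\chi(\Sigma)\ge\frac{n(n-1)}{156\,b}.\tag{3}$$

We construct such a system with $b=O(\sqrt n)$. The underlying partitions come from the standard product construction for covering arrays; see [3].

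**Proof of Theorem 2.** Let $V=\{1,2,3\}\times\mathbb F_q\times\mathbb F_q$. Since $3q^2\le q^3$, we can fix an injection
$$v\mapsto(\sigma_1(v),\sigma_2(v),\sigma_3(v))\in\mathbb F_q^3.$$
For example, reduce the first coordinate of $v$ modulo $q$. For $v\in V$ and $c\in\mathbb F_q$, let
$$A(v,c)=\{(t,x,y)\in V: y=\sigma_t(v)x+c\}.$$
For fixed $v$, these sets partition $V$ into $q$ blocks of size $3q$.

If $u\ne v$, then $\sigma_t(u)\ne\sigma_t(v)$ for some $t$. Lines of different slopes meet, so
$$A(u,c)\cap A(v,d)\ne\varnothing\qquad\text{for all }c,d\in\mathbb F_q.$$

Define $\Pi_q$ as follows. At $v$, list the edges to $A(v,0)\setminus\{v\}$, then those to $A(v,1)\setminus\{v\}$, and so on. Use any fixed order inside each block.

We claim that $\Pi_q$ is $6q$-intersecting. For two fans at the same vertex there is nothing to prove. Take $6q$-fans at distinct vertices $u$ and $v$. The first contains all edges from $u$ to some block $A(u,c)\setminus\{u\}$. The second contains all edges from $v$ to some block $A(v,d)\setminus\{v\}$. Choose $w\in A(u,c)\cap A(v,d)$.

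If $w\notin\{u,v\}$, the edges $uw$ and $vw$ have a common endpoint. Otherwise one fan contains $uv$, which has a common endpoint with every edge of the other fan. This proves the claim.

Since $6q\le n-1$, inequality (3) applies and gives $n-\chi(\Sigma)\ge q(n-1)/312$. ∎

**Proof of the lower bound in Theorem 1.** Given large $n$, take the largest prime $q$ with $3q^2\le n$. The prime number theorem gives $3q^2=(1-o(1))n$. Using $-\chi=2g-2$ and the monotonicity of $M$, we get
$$M(n)\ge\Bigl(\frac1{624\sqrt3}-o(1)\Bigr)n^{3/2}.$$
Finally, $624\sqrt3<1100$. ∎

Almost all rotation systems need nearly as large a genus.

**Corollary 5.** *With probability tending to $1$, a uniformly random rotation system of $K_n$ has crossing genus $\Omega(n^{3/2}/\sqrt{\log n})$.*

*Proof.* Generate the rotations from independent uniform linear orders, and let $b=\lceil3\sqrt{n\ln n}\,\rceil$. Fix distinct vertices $u,v$ and a starting position for a $b$-fan at each.

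At least $b-1$ far endpoints of the fan at $u$ differ from $v$. The far endpoints of the fan at $v$ form an independent uniform $b$-subset of the vertices other than $v$. The two sets of far endpoints are therefore disjoint with probability at most
$$\Bigl(1-\frac{b-1}{n-1}\Bigr)^b\le n^{-9+o(1)}.$$
There are fewer than $n^4$ pairs of fans. So the system is $b$-intersecting with probability tending to $1$, and (3) applies. ∎

## 4. Every rotation system can be drawn in genus $O(n^{3/2})$

Assume for now that $n=4^s$ with $s\ge1$, and fix a rotation system $\Pi$ of $K_n$. We route the edges of $K_n$ through a small auxiliary multigraph, which we then thicken to a surface.

We call this multigraph the *network*, and its vertices and edges *nodes* and *links*. Each node has a nonnegative integer *level*, and each link joins consecutive levels. The nodes of level $0$ are the vertices of $K_n$. Intersections of subgraphs of the network are always taken as subgraphs.

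Each edge of $K_n$ has two *halves*, one at each endpoint. Number the halves at a vertex $v$ by $0,\dots,n-2$ in the order prescribed by $\Pi$, and write these numbers with $2s$ binary digits.

For $0\le j\le2s$, a *$j$-bundle* at $v$ is a nonempty set consisting of all halves at $v$ with given first $j$ digits. It has at most $n/2^j$ elements, and there are at most $n2^j$ such bundles over all vertices. For $j\ge1$, its *digit* is the common $j$th digit, and its *parent* is the $(j-1)$-bundle containing it. The $2s$-bundles are single halves.

### 4.1. Separating the halves

We place every $j$-bundle at a node of level $j$, starting with the $0$-bundle at $v$, which is placed at $v$. For $j\ge1$ we also assign the bundle a link from its parent's node to its own node. Bundles may share nodes and links, but bundles sharing a link will have the same digit. We call this the digit of the link.

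At any time, each half follows an ascending path through the nodes of its bundles placed so far. For an edge $e$, let $R_e$ be the union of the paths of its two halves. We maintain three invariants.

**(a)** The two paths forming $R_e$ have no common node.

**(b)** For distinct edges $e,e'$, the intersection $R_e\cap R_{e'}$ is empty or connected.

**(c)** If distinct edges $e,e'$ share the endpoint $v$, then $R_e\cap R_{e'}$ consists exactly of the nodes and links of the placed bundles at $v$ that contain halves of both.

At levels $j\le s$, give every bundle its own node and link. The invariants hold, and fewer than $2n^{3/2}$ links are used.

Call two edges *acquainted* if their subgraphs $R_e$ currently intersect. Every edge is acquainted with itself and with all edges adjacent to it.

**Lemma 6.** *Suppose that the invariants hold and that no bundle has been placed above level $s+i$. Then every edge is acquainted with at most $2n(i+1)$ edges.*

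*Proof.* Suppose that $e=vw$ passes through a node $z$ by its half at $v$. By (a) and (c), no other edge incident with $w$ passes through $z$. The map $e\mapsto w$ is thus injective on the edges through $z$, so there are at most $n$ of them.

At levels up to $s$, an edge meets only itself and its adjacent edges, fewer than $2n$ in total. It has at most $2i$ further nodes. ∎

For $0\le i\le s$, put
$$b_i=2^{-i}\sqrt n,\qquad W_i=8(i+1)nb_i.$$
Level $s$ has at most $W_0$ nodes. For $i=1,\dots,s$ in turn, create $W_i$ nodes at level $s+i$ and place the $(s+i)$-bundles as follows.

Group these bundles into *packets*. Two bundles are in the same packet if they have the same digit and their parents are at the same node. There are at most $2W_{i-1}$ packets.

A node of level $s+i$ is *blocked* for an unplaced bundle $B$ if it currently lies on $R_{e'}$ for some edge $e'$ acquainted with an edge that has a half in $B$. Each $R_{e'}$ has at most two nodes at this level. By Lemma 6, at all times the number of nodes blocked for $B$ is at most
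$$b_i\cdot2n(i+1)\cdot2=W_i/2.$$

Process the packets one at a time. By averaging, some node $z$ is unblocked for at least half of the unplaced bundles in the current packet. Place all those bundles at $z$, and assign them one common new link from their parents' node $x$ to $z$. Update the acquaintance relation, and repeat until the packet is exhausted.

We check that one such step preserves the invariants. Let $S$ be the set of edges with a half in a bundle just placed. By (a), only one half of each such edge was at $x$. Since $z$ was unblocked, its other half does not pass through $z$. So (a) is preserved. For (b) and (c), there are two cases in which an intersection could change.

- Suppose $e,e'\in S$. Their intersection contained $x$, and it gains the new link and $z$, so it stays connected. If they share an endpoint $v$, then by (a) and (c) their halves at $x$ lie in the same parent bundle at $v$. Their next digits agree, so they lie in the same new bundle, as (c) requires.
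- Suppose $e\in S$ and $e'\notin S$. The intersection changes only if $e'$ already passed through $z$. In that case $e$ and $e'$ were not acquainted. So they are not adjacent, and their intersection is now the single node $z$.

A packet of $t$ bundles uses at most
$$1+\log_2t\le 2i+1+t/4^i$$
links. The packets contain at most $2^in^{3/2}$ bundles in total. Hence the number of links entering level $s+i$ is at most
$$2W_{i-1}(2i+1)+2^{-i}n^{3/2}=\frac{32i(2i+1)+1}{2^i}\,n^{3/2}.$$
These coefficients sum to $449$ over all $i\ge1$. So we have reached level $2s$ using at most $451n^{3/2}$ links.

From now on, the subgraphs $R_e$ and the acquaintance relation are fixed.

### 4.2. Joining the halves

Let $x(e)$ and $y(e)$ be the two nodes of $R_e$ at level $2s$, named arbitrarily. By (a) and (b), two distinct edges share at most one node at this level.

We *finish* an edge $e$ by choosing a path $Q_e$ from $x(e)$ to $y(e)$ through higher levels. We do so in rounds, using Valiant's idea of routing through a random intermediate address [7].

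Let $D=\lceil n^{1/4}\rceil$ and $[D]=\{1,\dots,D\}$. In each round, add fresh nodes
$$(r,\omega),\qquad 0\le r\le10,\quad\omega\in[D]^5,$$
where $(r,\omega)$ has level $2s+1+\min(r,10-r)$. For all $r<10$ and all $\omega_1,\dots,\omega_6\in[D]$, link $(r,\omega_1\cdots\omega_5)$ to $(r+1,\omega_2\cdots\omega_6)$.

Choose the following words in $[D]^5$ independently and uniformly:

- two words $\lambda(x),\mu(x)$ for every node $x$ of level $2s$;
- one word $\zeta(e)$ for every unfinished edge $e$.

Link each node $x$ of level $2s$ to $(0,\lambda(x))$ and to $(10,\mu(x))$. The round adds
$$10D^6+2W_s=(10+o(1))n^{3/2}$$
links in all.

For an unfinished edge $e$, form the word
$$w(e)=\lambda(x(e))\,\zeta(e)\,\mu(y(e))=w_1\cdots w_{15}.$$
Its proposed path $Q_e$ is
$$x(e),\ (0,w_1\cdots w_5),\ (1,w_2\cdots w_6),\ \dots,\ (10,w_{11}\cdots w_{15}),\ y(e).$$

A *window* is a set of five consecutive positions in such a word; there are $11$ windows. Among the fresh nodes, the components of $Q_e\cap Q_{e'}$ correspond to the maximal intervals of length at least five on which $w(e)$ and $w(e')$ agree.

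Call a pair of distinct unfinished edges *bad* if $(R_e\cup Q_e)\cap(R_{e'}\cup Q_{e'})$ has more than one component. We bound the probability of this event in three cases.

1. *The edges are not acquainted.* Their words are independent and uniform. The pair can be bad only if the words agree on two disjoint windows. This has probability at most $\binom{11}{2}D^{-10}=55D^{-10}$.

2. *The edges are acquainted, with $x(e)\ne x(e')$ and $y(e)\ne y(e')$.* The words are again independent and uniform. This includes the possibilities $x(e)=y(e')$ and $y(e)=x(e')$, since $\lambda$ and $\mu$ are independent. The pair can be bad only if the words agree on a window. This has probability at most $11D^{-5}$.

3. *We have $x(e)=x(e')$ or $y(e)=y(e')$.* By symmetry, assume the former. Then $y(e)\ne y(e')$. The words agree in their first five positions, and their remaining letters are independent and uniform. The initial interval of agreement gives a path joined to $R_e\cap R_{e'}$ by the common link at $x(e)$. A second component requires agreement on a window within the last ten positions. This has probability at most $11D^{-5}$.

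By Lemma 6, a given unfinished edge belongs to a bad pair with probability at most
$$\varepsilon=\frac{22n(s+1)}{D^5}+\frac{55n^2}{D^{10}}=O(n^{-1/4}\log n).$$
Fix an outcome in which at most an $\varepsilon$-fraction of the unfinished edges belong to bad pairs. Discard the proposals of those edges, and finish all the others.

After three rounds, at most $\varepsilon^3n^2=O(n^{5/4}\log^3n)$ edges remain. Finish each of them with a private node of level $2s+1$, linked to $x(e)$ and $y(e)$. The total number of links is now
$$L\le(481+o(1))n^{3/2}.\tag{4}$$

For every edge $e$, the union $P_e=R_e\cup Q_e$ is a path between the endpoints of $e$. These paths have three properties.

**(P1)** Along $P_e$, the levels strictly increase and then strictly decrease.

**(P2)** For distinct $e,e'$, the intersection $P_e\cap P_{e'}$ is empty or connected.

**(P3)** If distinct $e,e'$ share the endpoint $v$, then $P_e\cap P_{e'}$ is the path from $v$ to the node of the last bundle containing halves of both.

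Property (P1) is immediate. For edges finished in the same round, (P2) holds because the pair was not bad. For all other pairs, the intersection is $R_e\cap R_{e'}$, and (b) applies.

For (P3), note that by (c) adjacent edges share no node of level $2s$. Their intersection is connected and contains $v$, so it has no higher node either. It therefore equals $R_e\cap R_{e'}$, which is described by (c).

### 4.3. The surface and the drawing

Delete all unused nodes and links. The remaining network is connected.

Replace each node by a round disk, oriented as in the plane. Replace each link by a band from the upper semicircle of its lower node to the lower semicircle of its higher node, joining left end to left end. Attach the bands along disjoint arcs. At nodes of level less than $2s$, put all upward bands of digit $0$ to the left of all upward bands of digit $1$. All other orders are arbitrary.

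The orientations of the disks extend over the bands. Cap the boundary components with disks to obtain a closed oriented surface of some genus $g$. It contains the network as a cellularly embedded graph, so Euler's formula gives $2-2g\ge2-L$. Thus
$$g\le L/2.\tag{5}$$

We draw each edge $e$ along $P_e$, as two strands growing upwards from its endpoints. Proceed level by level.

- Put each vertex $v$ at the centre of its disk. Draw its halves as radii to the appropriate bands, from left to right in the order of their numbers. This is possible because the band of digit $0$ is on the left. The clockwise rotation at $v$ is then the one prescribed by $\Pi$.
- Inside each band, draw the strands disjointly. This preserves their left-to-right order.
- At a disk of positive level, strands enter at distinct points of the lower semicircle. For each upward band, give the strands using it exit points in the same left-to-right order as their entry points. Join each such entry point to its exit point by a chord.
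- At the highest node of $P_e$, join the two entry points of $e$ by a chord.

Each edge is a simple arc, since $P_e$ is a path. A small perturbation removes triple crossings. Two edges cross at most once in each disk that they share. Moreover, they do not cross in a disk that they both leave through the same upward band.

Suppose that $P_e$ and $P_{e'}$ intersect. By (P2), their intersection is a path, and by (P1) it has a unique highest node $z$. At every other node of the intersection, both edges leave through the same upward band. So $e$ and $e'$ cross at most once in total, and only in the disk of $z$.

Suppose in addition that they share an endpoint $v$, and that the half of $e$ at $v$ has the smaller number. If $z=v$, they do not cross. Otherwise, the strand of $e$ starts to the left of the strand of $e'$, and it is still on the left when they enter $z$.

By (P3), $z$ is the node of their last common bundle. The next digit is therefore $0$ for $e$ and $1$ for $e'$. So $e$ also leaves this disk to the left of $e'$, and the two chords do not cross.

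The drawing is thus simple, and it realizes $\Pi$.

**Proof of the upper bound in Theorem 1.** By (4) and (5),
$$M(n)\le(240.5+o(1))n^{3/2}$$
when $n$ is a power of $4$. For general $n$, pass to a power of $4$ between $n$ and $4n$. Monotonicity gives $M(n)\le(1924+o(1))n^{3/2}$.

Together with Section 3, this proves $M(n)=\Theta(n^{3/2})$ with the stated constants. Inverting gives $f(g)=\Theta(g^{2/3})$. ∎
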